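\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\mk}{\mathord{\mathsf{K}}}
\newcommand{\wdd}{\mathord{\mathsf{WD}}}

\begin{document}

\begin{frontmatter}

\title{A short proof that core compact spaces are well-filtered determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Xu, Shen, Xi and Zhao that every core compact $T_0$ space is well-filtered determined, and hence of the sobriety of core compact well-filtered spaces. The technical part of the earlier proofs is replaced by one argument with a maximal open cover, in the manner of Alexander's subbase lemma. No Rudin-type lemma, interpolation property, local compactness or reflection is needed. We also construct a core compact $T_0$ space that is not a Rudin space. Thus the still shorter argument available for locally compact spaces does not extend to core compact spaces.
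\end{abstract}

\end{frontmatter}

\section{Introduction}

Sobriety implies well-filteredness, and for locally compact spaces the converse holds as well (see \cite{redbook}). The Jia-Jung problem \cite[Question 2.5.19]{Jia} asked whether core compactness is enough for the converse. It was answered positively by Lawson, Wu and Xi \cite{LWX} and by Xu, Shen, Xi and Zhao \cite{XSXZ}. The latter authors obtained the answer from a stronger result \cite[Theorem 6.15]{XSXZ}: every core compact $T_0$ space is well-filtered determined. That result is the subject of this paper.

Several simplifications have appeared. Goubault-Larrecq \cite{GL} isolated a Hofmann-Mislove theorem for countably generated Scott-open filters in well-filtered spaces (see \cite{XH} for a recent account). He and, in \cite{XSXZ2}, the authors of \cite{XSXZ} used the interpolation property to show that core compact well-filtered spaces are locally compact, which reduces the Jia-Jung problem to the classical case. To recover the stronger result along this route, one also needs the well-filtered reflection. The most economical earlier proof known to us is that of Shen, Xi, Xu and Zhao \cite{SXXZ}. It avoids interpolation and local compactness, and although it is stated for sobriety, it adapts to give the stronger result.

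The proofs in \cite{XSXZ, XSXZ2, SXXZ} have a common technical part, which shows that a sequence $U_0\gg U_1\gg\cdots$ yields a compact set. It takes three steps. A minimal closed set is obtained from a Rudin-type lemma. A sequence chosen in that set is shown, by cases, to have compact tails. A further covering argument then gives the compactness of the intersection. In Section 3 we replace these steps by one short argument, which works with a maximal open cover. We keep the two-stage plan and the sequence of points from \cite{XSXZ}, and the termwise refinement of sequences from \cite{SXXZ}. The maximal cover is borrowed from the usual proof of Alexander's subbase lemma \cite[Chapter 5, Theorem 6]{Kelley}. Apart from the definitions, the only result we quote in the proof is Tukey's lemma.

For a locally compact space one stage suffices, because such a space is a Rudin space \cite[Theorem 6.10]{XSXZ}. Whether every core compact $T_0$ space is a Rudin space is recorded as open in \cite[Section 5]{XWX}, and we know of no earlier answer. In Section 4 we give a counterexample. The proof in Section 3 does not depend on it.

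\section{Preliminary}

This section fixes the terminology; see \cite{redbook} for background. Compact sets are not assumed to be Hausdorff.

Let $X$ be a space. For $S\subseteq X$, the \emph{saturation} $\ua S$ is the intersection of all open sets containing $S$, and $S$ is \emph{saturated} if $S=\ua S$. A family of open sets covers $S$ iff it covers $\ua S$. We write $\mk(X)$ for the set of nonempty compact saturated subsets of $X$. A nonempty family of sets is \emph{filtered} if the intersection of any two members contains a member. A $T_0$ space $X$ is \emph{well-filtered} if, for every filtered $\mathcal K\subseteq\mk(X)$, each open set containing $\bigcap\mathcal K$ contains a member of $\mathcal K$. Equivalently, each closed set that meets all members of $\mathcal K$ meets $\bigcap\mathcal K$.

A nonempty set $A\subseteq X$ is \emph{irreducible} if $U\cap V$ meets $A$ whenever the open sets $U$ and $V$ both do. A $T_0$ space is \emph{sober} if each irreducible closed set is the closure of a point.

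For open sets $U$ and $V$, we write $U\ll V$ if every open cover of $V$ has a finite subfamily covering $U$. This implies $U\subseteq V$, and $U\ll V\subseteq V'$ implies $U\ll V'$. The space $X$ is \emph{core compact} if, whenever $V$ is open and $x\in V$, there is an open $U$ with $x\in U\ll V$. This says exactly that the open sets form a continuous lattice.

\begin{definition}[\cite{XSXZ}]
A $T_0$ space $X$ is \emph{well-filtered determined}, or a $\wdd$ \emph{space}, if for every irreducible closed $A\subseteq X$ and every continuous mapping $f$ from $X$ to a well-filtered space $Y$, there is a unique $y\in Y$ with $\overline{f(A)}=\overline{\{y\}}$.
\end{definition}

A collection of sets has \emph{finite character} if a set belongs to it exactly when all its finite subsets do. \emph{Tukey's lemma}, a form of the Axiom of Choice, states that each member of such a collection is contained in a maximal member (see \cite{Kelley}).

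\section{Core compact spaces are well-filtered determined}

In this section we prove the main theorem from one covering lemma.

\begin{lemma}\label{cover}
Let $f:X\longrightarrow Y$ be a continuous mapping into a well-filtered space, and let $U_0\gg U_1\gg\cdots$ be open sets of $X$. Then every open cover of $K=\bigcap_n\ua f(U_n)$ has a finite subfamily that covers some $f(U_n)$.
\end{lemma}

\begin{proof}
Call a family of open sets of $Y$ \emph{thin} if no finite subfamily covers any $f(U_n)$. Suppose that $K$ has a thin cover. Thinness has finite character, so this cover extends to a maximal thin family $\mathcal W$. If $\mathcal W$ covered $f(U_n)$, then finitely many of its members would cover $f(U_{n+1})$, since $f$ is continuous and $U_{n+1}\ll U_n$. So we can choose $y_n\in f(U_n)\setminus\bigcup\mathcal W$ for each $n$.

Let $V$ be an open set containing some $y_m$. Then $V\notin\mathcal W$, so by maximality $V$ and finitely many members of $\mathcal W$ cover some $f(U_n)$. Hence $y_k\in V$ for all $k\geq n$. It follows that each of the decreasing sets $H_m=\ua\{y_k:k\geq m\}$ is compact. Now $\bigcap_m H_m\subseteq K\subseteq\bigcup\mathcal W$, while $y_m\in H_m\setminus\bigcup\mathcal W$ for every $m$. This contradicts the well-filteredness of $Y$.
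\end{proof}

\begin{theorem}\label{main}
Every core compact $T_0$ space is a $\wdd$ space.
\end{theorem}

\begin{proof}
Let $A$ be an irreducible closed set of a core compact space $X$, and let $f:X\longrightarrow Y$ be a continuous mapping into a well-filtered space. Let $\mathcal K$ consist of all sets $\bigcap_n\ua f(U_n)$, where $U_0\gg U_1\gg\cdots$ are open sets meeting $A$. These sets are saturated. By Lemma \ref{cover} they are compact, and they meet $\overline{f(A)}$, because the open set $Y\setminus\overline{f(A)}$ contains no $f(U_n)$.

\smallskip
{Claim:} If $G_0,G_1,\ldots$ are open sets meeting $A$, then $\bigcap_n\ua f(G_n)$ contains a member of $\mathcal K$.
\smallskip

Put $U_0=G_0$. Given $U_n$ meeting $A$, choose $a\in A\cap U_n\cap G_{n+1}$ by irreducibility, and then an open set $U_{n+1}$ with $a\in U_{n+1}\ll U_n\cap G_{n+1}$. The set $\bigcap_n\ua f(U_n)$ is the required member.

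\smallskip
Taking $G_n=X$ shows that $\mathcal K\neq\emptyset$. Taking $G_n=U_n\cap U_n'$, where $(U_n)$ and $(U'_n)$ define two members of $\mathcal K$, shows that $\mathcal K$ is filtered. As $Y$ is well-filtered, there is a point $y\in\overline{f(A)}\cap\bigcap\mathcal K$. If an open set $V$ meets $f(A)$, then taking $G_n=f^{-1}(V)$ gives $y\in V$. Hence $\overline{f(A)}=\overline{\{y\}}$, and $y$ is unique since $Y$ is $T_0$.
\end{proof}

Applying Theorem \ref{main} to the identity mapping gives the answer to the Jia-Jung problem.

\begin{corollary}[\cite{LWX, XSXZ}]
A well-filtered space is sober whenever it is core compact.
\end{corollary}

\begin{remark}
The content of Lemma \ref{cover} is known: it corresponds to Claims 3 and 4 in the proof of \cite[Theorem 6.15]{XSXZ}, to \cite[Theorem 1]{GL}, and to \cite[Lemma 2.4, Proposition 3.5 and Theorem 3.6]{SXXZ} taken together. The complement of $\bigcup\mathcal W$ plays the part of the minimal closed set of \cite{XSXZ, SXXZ}. Working with the cover instead saves the following.
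\begin{enumerate}[\rm (1)]
\item There is no condition on chains to verify, since thinness has finite character by its definition.
\item There are no cases. The finite subcover supplied by maximality shows that $(y_k)$ converges to each of its own terms.
\item There is no second covering argument for the compactness of $K$. The relation $U_{n+1}\ll U_n$ is used just once, to choose $y_n$.
\end{enumerate}
The Claim in Theorem \ref{main} is the refinement argument of \cite[Theorem 3.7]{SXXZ}. Applied directly to the open sets meeting $A$, it gives both the filteredness of $\mathcal K$ and the genericity of $y$. So the intermediate classes of saturated well-filtered and open well-filtered spaces are not needed.
\end{remark}

\section{A core compact space that is not a Rudin space}

The proof above invokes well-filteredness twice: first to obtain compact subsets of $Y$, and then to intersect them. In this section we show that the first stage cannot be replaced by a choice of compact subsets of $X$.

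Following \cite{XSXZ}, a $T_0$ space $X$ is a \emph{Rudin space} if for each irreducible closed set $A$ there is a filtered $\mathcal K\subseteq\mk(X)$ such that $A$ is minimal among the closed sets meeting all members of $\mathcal K$. A first countable space without this property was found in \cite{MJSL}. Our example thins out a product space, as Hofmann and Lawson \cite{HL} did to obtain a core compact space that is not locally compact. One factor is $\omega_1$ with the co-compact topology, which is used for instance in \cite{ZX}.

\begin{example}\label{Z}
Give $\omega_1$ the order topology, and let $\mathcal G$ be the family of its open sets with countable complement. Choose distinct cosets $D_\alpha$ $(\alpha<\omega_1)$ of $\mathbb Q$ in $\mathbb R$; they are dense and pairwise disjoint. Put
$$Z=\{(\alpha,t):\alpha<\omega_1,\ t\in D_\alpha\},\qquad
B(G,s)=\{(\alpha,t)\in Z:\alpha\in G,\ t>s\}\quad(G\in\mathcal G,\ s\in\mathbb R).$$
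The sets $B(G,s)$ are nonempty, cover $Z$ and are closed under binary intersections. So they are a base for a topology in which $Z$ is irreducible. Distinct points have distinct second coordinates, and hence $Z$ is $T_0$.
\end{example}

We use three standard facts about $\omega_1$. Its clopen sets form a base, its countable closed sets are compact, and the intersection of countably many uncountable closed sets is uncountable.

\begin{theorem}\label{notRudin}
The space $Z$ is core compact but is not a Rudin space.
\end{theorem}

\begin{proof}
Let $p:Z\longrightarrow\omega_1$ be the first projection. Note that $p^{-1}(G)$ is open for each $G\in\mathcal G$.

\smallskip
{Claim 1:} $Z$ is core compact.
\smallskip

Let $(\alpha,t)\in B(G,s)$. Choose $s'\in(s,t)$ and a clopen $G'\in\mathcal G$ with $\alpha\in G'\subseteq G$, namely the union of a clopen neighborhood of $\alpha$ and an interval $(\gamma,\omega_1)$. We show that $B(G',s')\ll B(G,s)$. Take an open cover of $B(G,s)$. For each $\beta\in G'$, some member of it contains a point $(\beta,u)$ with $s<u<s'$, and therefore contains $B(G_\beta,s')$ for some $G_\beta\in\mathcal G$ with $\beta\in G_\beta$. The set $G'\setminus G_\alpha$ is closed and countable, hence compact. So finitely many $G_\beta$ cover $G'$, and the corresponding members cover $B(G',s')$.

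\smallskip
{Claim 2:} If $H\subseteq Z$ is nonempty and compact, then $p(H)$ is countable.
\smallskip

A nonempty compact subset of $Z$ has a least second coordinate. Otherwise the sets $B(\omega_1,t)$, with $t$ running through its second coordinates, would cover it with no finite subcover. For $\alpha\in p(H)$ the set $H\cap p^{-1}(\alpha)$ is closed in $H$, so it has a least second coordinate $m(\alpha)\in D_\alpha$. The function $m$ is injective, and it is bounded below because $H$ is compact.

Each set $C_q=\{\alpha\in p(H):m(\alpha)\leq q\}$, $q\in\mathbb R$, is closed in $\omega_1$. Indeed, for $\gamma<\omega_1$ the set $F=\{(\alpha,t)\in H:\alpha\leq\gamma,\ t\leq q\}$ is closed in $H$, hence compact. The mapping $p:F\longrightarrow[0,\gamma]$ is continuous, since $O\cup(\gamma,\omega_1)\in\mathcal G$ for every open $O\subseteq[0,\gamma]$. Thus $C_q\cap[0,\gamma]=p(F)$ is compact, and so closed, for every $\gamma$.

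Suppose that $p(H)$ is uncountable. Then some $C_q$ is uncountable, and $r=\inf\{q:C_q\mbox{ is uncountable}\}$ is a real number. The set $\bigcap_{n\geq1}C_{r+1/n}$ is uncountable, while $\bigcup_{n\geq1}C_{r-1/n}$ is countable. On their difference $m$ has the constant value $r$, contradicting injectivity.

\smallskip
{Claim 3:} $Z$ is not a Rudin space.
\smallskip

Let $\mathcal K\subseteq\mk(Z)$ be filtered and $K\in\mathcal K$. Then $K$ meets every member of $\mathcal K$. By Claim 2, $K$ lies in a proper closed set of the form $p^{-1}([0,\gamma])$. So the irreducible closed set $Z$ is not minimal among the closed sets meeting all members of $\mathcal K$.
\end{proof}

\section{Conclusion}

One maximal open cover and one recursive choice of open sets suffice to prove that core compact $T_0$ spaces are $\wdd$ spaces. By Theorem \ref{notRudin}, the conclusion cannot be strengthened from $\wdd$ spaces to Rudin spaces. Our proof, like the earlier ones discussed above, uses a maximality principle, which suggests the following question.

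\begin{question}
Can Theorem \ref{main} be proved in $\mathsf{ZF}$ from the ultrafilter lemma and the axiom of dependent choices?
\end{question}

\end{document}
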